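\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.2cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\allowdisplaybreaks

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {\topsep}{-1.5ex \@plus -.2ex}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\cv}{{\mathcal V}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\mC}{{\mathsf C}}
\newcommand{\mD}{{\mathsf D}}
\newcommand{\mE}{{\mathsf E}}
\newcommand{\mS}{{\mathsf S}}
\newcommand{\Cat}{{\mathbf{Cat}}}
\newcommand{\ClCat}{{\mathbf{ClCat}}}
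\newcommand{\ClMulticat}{{\mathbf{ClMulticat}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\op}{{\mathrm{op}}}

\begin{document}

\title{Closed categories vs.\ closed multicategories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short elementary proof of Manzyuk's theorem that closed
  categories and closed multicategories with a unit object form
  equivalent 2-categories. Fullness and essential surjectivity both
  follow from a single closure property.
\end{abstract}

\section{Introduction}

Closed categories go back to Eilenberg and Kelly \cite{EK}. They
describe, without presupposing a tensor product, the situation in
which the morphisms between two objects form an object again. The
structure consists of an internal Hom-functor \([-,-]\), a unit object
\(I\), and three families of morphisms
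\[
i_X:X\xrightarrow{\sim}[I,X],\qquad j_X:I\to[X,X],\qquad
L^X_{YZ}:[Y,Z]\to[[X,Y],[X,Z]],
\]
whose axioms are listed in Definition~\ref{def-closed-cat}. Every
closed monoidal category carries such a structure.

Lambek's multicategories \cite{Lambek}, in which a morphism has a
finite sequence of objects as its source, offer another way to do
without a tensor product. A multicategory is closed if morphisms
\(X,Z_1,\dots,Z_n\to Y\) correspond, through an evaluation
\(X,[X,Y]\to Y\), to morphisms \(Z_1,\dots,Z_n\to[X,Y]\). Motivated by
\(A_\infty\)-categories, Manzyuk \cite[Theorem~5.1]{Manzyuk} showed
that the two approaches agree: taking the underlying category gives a
\(\Cat\)-equivalence \(U\) from closed multicategories with a unit
object to closed categories. We reprove this result in full, including
the construction of \(U\); see Proposition~\ref{prop-U} and
Theorem~\ref{thm-main}.

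The theorem has two substantial parts, which are treated by different
methods in \cite{Manzyuk}. To extend a closed functor to a
multifunctor, Manzyuk defines the extension recursively and shows that
it preserves composition by a series of nested inductions. To build a
multicategory from a closed category \(\cv\), he replaces \(\cv\) by a
closed category in the original sense of \cite{EK}, and then uses the
2-category of \(\cv\)-categories and the enriched representation
theorem. Bourke and Lack \cite[Theorem~6.6]{BL} proved a skew version
of the theorem and noted that their argument adapts to the original
one. It passes through skew monoidal structures on a category of
set-valued functors and lax algebras for a \(\Cat\)-operad, and builds
on their treatment of skew monoidal categories, which uses
\cite{BLfree}. Lobbia \cite{Lobbia} has obtained a version for
multicategories truncated to low arities.

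Here both parts come from one observation. Four equations define what
it means to \emph{interpret} a closed category in an arbitrary
multicategory. For every interpretation, the morphisms obtained by
repeatedly evaluating a constant are closed under composition
(Proposition~\ref{prop-key}). Applied in a product \(\mC\times\mD\),
this yields the graph of the required multifunctor. Applied to the
ordinary natural transformations between composites of the functors
\([X,-]\), it yields the required multicategory. In the second case
the four equations are just the naturality of \(L\) and three of the
axioms of a closed category. We need no enriched Yoneda lemma, no
coherence theorem, and no change in the definition of closed category.

The ingredients have a history. Proposition~\ref{prop-key} is a typed
form of bracket abstraction for Tomita's planar combinatory algebras
\cite{Tomita}, which Hasegawa \cite{Hasegawa} related to closed
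operads. Its closest precedent is the result of Kuzmin, Nester, Reimaa,
and Speight \cite{KNRS} that the computable morphisms of a combinatory
algebra in a multicategory form an operad; see also
\cite[Section~3]{Nester}. The reading of closed structure as a typed
combinatory logic appears in the work of Uustalu, Veltri, and
Zeilberger \cite{UVZ}. Representing \(X\) by \([X,-]\) and evaluation
by \(L\) is taken from Manzyuk, who follows Laplaza \cite{Laplaza}.
Recognizing a homomorphism by its graph is a standard device of
universal algebra. Our contribution is to combine these ideas so that
one closure argument does the work of both parts of the proof.

\begin{notation}
  Composition is written from left to right: \(fg\) is \(f\) followed
  by \(g\), and likewise \((f_1,\dots,f_n)g\) in a multicategory. It
  binds more tightly than the operations \(*\) and \(\star\) introduced
  below. Functors are applied on the left, and \(G\circ F\) is \(F\)
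  followed by \(G\). The letters \(\Gamma\), \(\Delta\) stand for
  finite, possibly empty, sequences of objects. Categories and
  multicategories are small with respect to a fixed universe.
\end{notation}

\section{Closed categories}

We use the same definitions as \cite{Manzyuk}. In particular, the
axiom CC5 takes the place of the underlying-set functor of \cite{EK}.
The naturality conditions are written out for later reference.

\begin{definition}\label{def-closed-cat}
  A \emph{closed category} is a category \(\cv\) with a functor
  \([-,-]:\cv^\op\times\cv\to\cv\), an object \(I\), isomorphisms
  \(i_X:X\to[I,X]\), and morphisms \(j_X:I\to[X,X]\) and
  \(L^X_{YZ}:[Y,Z]\to[[X,Y],[X,Z]]\), such that:
  \begin{list}{}{\setlength{\labelwidth}{3.5em}%
      \setlength{\leftmargin}{4em}\setlength{\itemsep}{0pt}}
  \item[N1.] \(f\,i_Y=i_X[1,f]\) for \(f:X\to Y\);
  \item[N2.] \(j_X[1,f]=j_Y[f,1]\) for \(f:X\to Y\);
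  \item[N3.] \([g,h]L^X_{Y'Z'}=L^X_{YZ}[[1,g],[1,h]]\) for
    \(g:Y'\to Y\) and \(h:Z\to Z'\);
  \item[N4.] \(L^X_{YZ}[1,[f,1]]=L^{X'}_{YZ}[[f,1],1]\) for
    \(f:X'\to X\);
  \item[CC1.] \(j_YL^X_{YY}=j_{[X,Y]}\);
  \item[CC2.] \(L^X_{XZ}[j_X,1]=i_{[X,Z]}\);
  \item[CC3.] \(L^Y_{WZ}[1,L^X_{YZ}]
    =L^X_{WZ}L^{[X,Y]}_{[X,W],[X,Z]}[L^X_{YW},1]\);
  \item[CC4.] \(L^I_{XZ}[i_X,1]=[1,i_Z]\);
  \item[CC5.] \(\gamma:\cv(X,Y)\to\cv(I,[X,Y])\),
    \(f\mapsto j_X[1,f]\), is bijective.
  \end{list}
\end{definition}

\begin{definition}
  A \emph{closed functor} \((\phi,\hat\phi,\phi^0):\cv\to\cw\) is a
  functor \(\phi\) with morphisms
  \(\hat\phi:\phi[X,Y]\to[\phi X,\phi Y]\) and \(\phi^0:I\to\phi I\),
  not necessarily invertible, such that:
  \begin{list}{}{\setlength{\labelwidth}{3.5em}%
      \setlength{\leftmargin}{4em}\setlength{\itemsep}{0pt}}
  \item[CF0.] \(\phi([f,g])\,\hat\phi=\hat\phi\,[\phi(f),\phi(g)]\),
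    that is, \(\hat\phi\) is natural;
  \item[CF1.] \(\phi^0\,\phi(j)\,\hat\phi=j\);
  \item[CF2.] \(\phi(i)\,\hat\phi\,[\phi^0,1]=i\);
  \item[CF3.] \(\phi(L)\,\hat\phi\,[1,\hat\phi]
    =\hat\phi\,L\,[\hat\phi,1]\).
  \end{list}
  A \emph{closed natural transformation}
  \((\phi,\hat\phi,\phi^0)\to(\psi,\hat\psi,\psi^0)\) is a natural
  transformation \(\eta:\phi\to\psi\) such that:
  \begin{list}{}{\setlength{\labelwidth}{3.5em}%
      \setlength{\leftmargin}{4em}\setlength{\itemsep}{0pt}}
  \item[CN1.] \(\phi^0\eta_I=\psi^0\);
  \item[CN2.] \(\hat\phi\,[1,\eta_Y]=\eta_{[X,Y]}\,\hat\psi\,[\eta_X,1]\).
  \end{list}
\end{definition}

These are the objects, 1-morphisms, and 2-morphisms of a 2-category
\(\ClCat\) \cite[Theorem~4.2]{EK}. The composite of
\((\phi,\hat\phi,\phi^0)\) followed by \((\psi,\hat\psi,\psi^0)\) is
\begin{equation}\label{eq-composite}
  \bigl(\psi\circ\phi,\ \psi(\hat\phi)\,\hat\psi,\
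  \psi^0\,\psi(\phi^0)\bigr),
\end{equation}
and 2-morphisms compose as natural transformations.

\begin{remark}\label{rem-strict}
  For a triple of the form \((\phi,1,1)\), the axioms CF0--CF3 say
  that \(\phi\) preserves \([-,-]\), \(j\), \(i\), and \(L\) strictly.
  If such a \(\phi\) is an isomorphism of categories, its inverse
  preserves them too, so that \((\phi,1,1)\) is invertible in
  \(\ClCat\).
\end{remark}

\begin{notation}
  For \(\Gamma=(X_1,\dots,X_n)\) put
  \([\Gamma;Y]=[X_n,\dots[X_2,[X_1,Y]]\dots]\). Thus \([\,;Y]=Y\) and
  \([X,\Gamma;Y]=[\Gamma;[X,Y]]\).
\end{notation}

\section{Closed multicategories}

A \emph{multicategory} \(\mC\) has objects, sets \(\mC(\Gamma;Y)\) of
morphisms \(\Gamma\to Y\), identities \(1_X:X\to X\), and an
associative and unital composition, which assigns to
\(f_k:\Gamma_k\to Y_k\) and \(g:Y_1,\dots,Y_n\to Z\) a morphism
\((f_1,\dots,f_n)g:\Gamma_1,\dots,\Gamma_n\to Z\); see
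\cite{Leinster}. The unary morphisms form the \emph{underlying
  category} \(\mC_1\). A \emph{multifunctor} maps objects to objects
and morphisms to morphisms, respecting all this structure. A
\emph{multinatural transformation} \(\eta:F\to G\) is a family
\(\eta_X:FX\to GX\) that \emph{commutes with} every
\(f:X_1,\dots,X_n\to Y\), in the sense that
\[
F(f)\,\eta_Y=(\eta_{X_1},\dots,\eta_{X_n})\,G(f).
\]

\begin{notation}
  The letters \(x\), \(x_k\), \(p\), \(q\), \(r\) denote identity
  morphisms, of whichever objects make a formula meaningful. They mark
  the inputs of a composite and behave as variables: an equation stays
  true when they are replaced by arbitrary morphisms with the same
  targets, since this amounts to composing both sides with those
  morphisms.
\end{notation}

\begin{definition}
  A multicategory \(\mC\) is \emph{closed} if for all objects \(X\),
  \(Y\) there are an object \([X,Y]\) and an \emph{evaluation}
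  \(\ev:X,[X,Y]\to Y\) such that, writing \(s*t=(s,t)\ev\), the map
  \begin{equation}\label{eq-test-x}
    \mC(\Gamma;[X,Y])\to\mC(X,\Gamma;Y),\qquad t\mapsto x*t,
  \end{equation}
  is bijective for every \(\Gamma\). A \emph{unit object} is then an
  object \(I\) with a morphism \(u:()\to I\) such that
  \(u*p:[I,Y]\to Y\) is invertible for every \(Y\).
\end{definition}

\begin{remark}
  In \cite{Manzyuk} an internal Hom-object is required for each
  sequence \(\Delta\) in place of \(X\). This is no stronger: take
  \([\Delta;Y]\) with the evaluation \(x_1*(\dots*(x_m*p)\dots)\). The
  map that has to be bijective is then a composite of \(m\) maps
  \eqref{eq-test-x}.
\end{remark}

\begin{lemma}
  In a closed multicategory \(\mC\) with a unit object, the maps
  \begin{alignat}{2}
    \mC(\Gamma;[I,Y])&\to\mC(\Gamma;Y),&\qquad t&\mapsto u*t,
    \label{eq-test-u}\\
    \mC(I;Y)&\to\mC(\,;Y),&\qquad a&\mapsto ua,
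    \label{eq-test-0}
  \end{alignat}
  are bijective.
\end{lemma}

\begin{proof}
  The first is composition with the isomorphism \(u*p\). For
  \(t:()\to[I,Y]\) we have \(u*t=u(x*t)\), so \eqref{eq-test-x}
  followed by \eqref{eq-test-0} is \eqref{eq-test-u}. Hence the second
  is bijective too.
\end{proof}

Let \(\ClMulticat^u\) be the 2-category of closed multicategories with
a unit object, all multifunctors, and all multinatural
transformations. We regard its objects as coming with chosen
evaluations and a chosen \(u\). Any two choices on one multicategory
give objects that are isomorphic through the identity multifunctor. It
is therefore immaterial for Theorem~\ref{thm-main} whether we allow all
choices or fix one for each multicategory.

The next notion links closed categories to multicategories, closed or
not.

\begin{definition}\label{def-interpretation}
  An \emph{interpretation} \((\phi,e,v)\) of a closed category \(\cv\)
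  in a multicategory \(\mD\) is a functor \(\phi:\cv\to\mD_1\) with
  morphisms \(e=e_{X,Y}:\phi X,\phi[X,Y]\to\phi Y\) and
  \(v:()\to\phi I\) such that, writing \(s\star t=(s,t)e\):
  \begin{list}{}{\setlength{\labelwidth}{3.5em}%
      \setlength{\leftmargin}{4em}\setlength{\itemsep}{0pt}}
  \item[R0.] \(x\star p\,\phi([f,g])=(x\,\phi(f)\star p)\,\phi(g)\) for
    all morphisms \(f\), \(g\) of \(\cv\);
  \item[R1.] \(x\star v\,\phi(j_X)=x\);
  \item[R2.] \(v\star x\,\phi(i_X)=x\);
  \item[R3.] \(x\star(p\star q\,\phi(L^X_{YW}))=(x\star p)\star q\).
  \end{list}
  For \(\Gamma=(X_1,\dots,X_n)\) define
  \[
  \sigma=\sigma_{\Gamma;Y}:\cv(I,[\Gamma;Y])\to\mD(\phi\Gamma;\phi Y),
  \qquad
  a\mapsto x_1\star(x_2\star\dots\star(x_n\star v\,\phi(a))\dots).
  \]
  We denote the image of this map by \(\mS(\Gamma;Y)\) and call its
  elements \emph{standard} morphisms. Equivalently,
  \begin{equation}\label{eq-standard}
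    \mS(\,;Y)=\{v\,\phi(a)\mid a\in\cv(I,Y)\},\qquad
    \mS(X,\Gamma;Y)=\{x\star s\mid s\in\mS(\Gamma;[X,Y])\}.
  \end{equation}
\end{definition}

\begin{proposition}\label{prop-key}
  For every interpretation \((\phi,e,v)\) of \(\cv\) in \(\mD\), the
  sets \(\mS(\Gamma;Y)\), with the composition and identities of
  \(\mD\), form a multicategory \(\mS\) on the objects of \(\cv\). It
  contains \(v\) and each \(e_{X,Y}\), as well as
  \(\phi(f)=\sigma_{X;Y}(\gamma(f))\) for each \(f:X\to Y\) in \(\cv\).
\end{proposition}

\begin{proof}
  We prove three closure properties, using \eqref{eq-standard}
  throughout.

  (a) \emph{If \(s\in\mS(\Gamma;Y)\) and \(g\in\cv(Y,Z)\), then
    \(s\,\phi(g)\in\mS(\Gamma;Z)\).} This follows by induction on the
  length of \(\Gamma\) from
  \[
  v\,\phi(a)\,\phi(g)=v\,\phi(ag),\qquad
  (x\star s')\,\phi(g)\overset{\mathrm{R0}}{=}x\star s'\phi([1,g]).
  \]

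  (b) \emph{If \(s\in\mS(\Gamma;Y)\) and \(t\in\mS(\Delta;[Y,Z])\),
    then \(s\star t\in\mS(\Gamma,\Delta;Z)\).} Again we use induction
  on the length of \(\Gamma\). If \(s=v\,\phi(a)\), then
  \[
  s\star t\overset{\mathrm{R0}}{=}v\star t\,\phi([a,1])
  \overset{\mathrm{R2}}{=}t\,\phi([a,1]\,i_Z^{-1})
  \]
  is standard by (a). If \(s=x\star s'\), then
  \[
  s\star t\overset{\mathrm{R3}}{=}x\star(s'\star t\,\phi(L))
  \]
  is standard by (a) and the induction hypothesis.

  (c) \emph{If \(s_k\in\mS(\Gamma_k;Y_k)\) and
    \(t\in\mS(Y_1,\dots,Y_n;Z)\), then
    \((s_1,\dots,s_n)t\in\mS(\Gamma_1,\dots,\Gamma_n;Z)\).} For \(n=0\)
  the composite is \(t\). Otherwise \(t=x\star t'\), and
  \[
  (s_1,\dots,s_n)t=s_1\star(s_2,\dots,s_n)t'
  \]
  is standard by induction on \(n\) and (b).

  Finally, R0 and R1 give
  \[
  \sigma_{X;Y}(\gamma(f))=x\star v\,\phi(j_X)\,\phi([1,f])
  =(x\star v\,\phi(j_X))\,\phi(f)=\phi(f).
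  \]
  In particular, identities are standard. So are \(v=v\,\phi(1_I)\)
  and, by (b), \(e=x\star p\).
\end{proof}

\section{From closed multicategories to closed categories}

We now construct the \(\Cat\)-functor \(U\). Its definition is that of
\cite[Section~4]{Manzyuk}; we verify its properties afresh. Each
equation is checked by applying to both sides a composite of the
bijections \eqref{eq-test-x}--\eqref{eq-test-0}, which we call a
\emph{test}.

\begin{proposition}\label{prop-UC}
  Let \(\mC\) be a closed multicategory with a unit object. The
  equations
  \begin{equation}\label{eq-rules}
    \begin{aligned}
      x*p[f,g]&=(xf*p)g, &\qquad x*uj&=x,\\
      u*xi&=x, & x*(p*qL)&=(x*p)*q
    \end{aligned}
  \end{equation}
  determine unique morphisms \([f,g]\), \(j\), \(i\), \(L\), and these
  make \(\mC_1\) a closed category \(U\mC\).
\end{proposition}

\begin{proof}
  Each equation prescribes the value of a test on the morphism being
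  defined, which therefore exists and is unique. The third says that
  \(i\) is the inverse of the isomorphism \(u*p\). The operation
  \([-,-]\) is a functor because \(x*p[1,1]=x*p\) and
  \[
  x*p[f,g][f',g']=(xf'f*p)gg'=x*p[f'f,gg'].
  \]
  Each chain below uses only \eqref{eq-rules}, and leads from a test of
  the left side of an axiom to the same test of its right side.
  \begin{alignat*}{2}
    &\text{N1:}&\quad& u*xfi=xf=(u*xi)f=u*xi[1,f];\\
    &\text{N2:}&& x*uj[1,f]=(x*uj)f=xf=xf*uj=x*uj[f,1];\\
    &\text{N3:}&& x*(p*q[g,h]L)=((x*p)g*q)h=(x*(p[1,g]*qL))h\\
    &&&\qquad=x*(p*qL[[1,g],[1,h]]);\\
    &\text{N4:}&& x*(p*qL[1,[f,1]])=xf*(p*qL)=(xf*p)*q\\
    &&&\qquad=x*(p[f,1]*qL)=x*(p*qL[[f,1],1]);\\
    &\text{CC1:}&& x*(p*ujL)=(x*p)*uj=x*p=x*(p*uj);\\
    &\text{CC2:}&& x*(u*pL[j,1])=x*(uj*pL)=(x*uj)*p=x*p=x*(u*pi);\\
    &\text{CC3:}&& x*(p*(q*rL[1,L]))=(x*p)*(q*rL)=((x*p)*q)*r\\
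    &&&\qquad=(x*(p*qL))*r=x*((p*qL)*rL)=x*(p*(q*rLL[L,1]));\\
    &\text{CC4:}&& u*(x*pL[i,1])=(u*xi)*p=x*p=u*(x*p)i=u*(x*p[1,i]).
  \end{alignat*}
  The chain for N2 also shows that \(x*u\gamma(f)=f\). Thus \(\gamma\)
  is the inverse of a test, and CC5 holds.
\end{proof}

Equations \eqref{eq-rules} say that \((\Id,\ev,u)\) is an
interpretation of \(U\mC\) in \(\mC\). We call it the \emph{canonical}
one.

\begin{proposition}\label{prop-dictionary}
  Let \(\cv\) be a closed category and \(\mD\) a closed multicategory
  with a unit object. The formulas \(e=x*p\hat\phi\) and
  \(v=u\phi^0\) define a bijection between closed functors
  \((\phi,\hat\phi,\phi^0):\cv\to U\mD\) and interpretations
  \((\phi,e,v)\) of \(\cv\) in \(\mD\).
\end{proposition}

\begin{proof}
  By \eqref{eq-test-x} and \eqref{eq-test-0} the formulas match the
  data bijectively, and \(s\star t=s*t\hat\phi\). By
  \eqref{eq-rules}, the following tests turn CF0--CF3 into R0--R3
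  respectively.
  \[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{l|l|l|l}
    \text{axiom}&\text{test}&\text{left side becomes}
    &\text{right side becomes}\\ \hline
    \text{CF0}&h\mapsto x*ph&x\star p\,\phi([f,g])
    &(x\,\phi(f)\star p)\,\phi(g)\\
    \text{CF1}&h\mapsto x*uh&x\star v\,\phi(j)&x\\
    \text{CF2}&h\mapsto u*xh&v\star x\,\phi(i)&x\\
    \text{CF3}&h\mapsto x*(p*qh)&x\star(p\star q\,\phi(L))
    &(x\star p)\star q
  \end{array}
  \]
  Every entry takes at most one application of \eqref{eq-rules},
  except the last, which takes two:
  \(x*(p*q\hat\phi L[\hat\phi,1])=x*(p\hat\phi*q\hat\phi L)
  =(x*p\hat\phi)*q\hat\phi\).
\end{proof}

Let \(F:\mC\to\mD\) be a 1-morphism of \(\ClMulticat^u\), with
underlying functor \(F_1\). Applying \(F\) to \eqref{eq-rules} shows
that \((F_1,F(\ev),F(u))\) is an interpretation of \(U\mC\) in
\(\mD\). We define \(UF=(F_1,\hat F,F^0):U\mC\to U\mD\) to be the
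corresponding closed functor, so that
\begin{equation}\label{eq-UF}
  x*p\hat F=F(\ev),\qquad uF^0=F(u).
\end{equation}
In \cite{Manzyuk}, \(\hat F\) is called the closing transformation of
\(F\).

\begin{proposition}\label{prop-2-cells}
  Let \(F,G:\mC\to\mD\) be 1-morphisms of \(\ClMulticat^u\). A natural
  transformation \(\eta:F_1\to G_1\) is a closed natural transformation
  \(UF\to UG\) if and only if it commutes with \(u\) and with all
  evaluations.
\end{proposition}

\begin{proof}
  By \eqref{eq-UF}, the test \(h\mapsto uh\) turns CN1 into
  \(F(u)\eta_I=G(u)\). The test \(h\mapsto x*ph\) turns CN2 into
  \((x*p\hat F)\eta_Y=x\eta_X*p\eta_{[X,Y]}\hat G\), that is, into
  \(F(\ev)\eta_Y=(\eta_X,\eta_{[X,Y]})G(\ev)\).
\end{proof}

In particular, the components of a multinatural transformation
\(\eta:F\to G\) form a closed natural transformation
\(U\eta:UF\to UG\).

\begin{proposition}\label{prop-U}
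  These assignments form a \(\Cat\)-functor, that is, a strict
  2-functor, \(U:\ClMulticat^u\to\ClCat\).
\end{proposition}

\begin{proof}
  By \eqref{eq-UF}, \(U(\Id)=(\Id,1,1)\), and for composable
  multifunctors \(F\), \(G\) we have
  \[
  G(F(\ev))=(1,G(\hat F))\,G(\ev)=x*p\,G(\hat F)\hat G,\qquad
  G(F(u))=G(u)\,G(F^0)=u\,G^0G(F^0).
  \]
  So \(U(G\circ F)\) is the composite \eqref{eq-composite} of \(UF\)
  and \(UG\). In both 2-categories, identities and composites of
  2-morphisms are those of the underlying natural transformations,
  which \(U\) leaves unchanged.
\end{proof}

\section{From closed categories to closed multicategories}

We can now prove Manzyuk's theorem.

\begin{theorem}[{\cite[Theorem~5.1]{Manzyuk}}]\label{thm-main}
  The 2-categories \(\ClMulticat^u\) and \(\ClCat\) are
  \(\Cat\)-equivalent by means of \(U\).
\end{theorem}

A \(\Cat\)-functor is a \(\Cat\)-equivalence if it induces
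isomorphisms of Hom-categories and every object of its target is
isomorphic to an object in its image \cite[Section~1.11]{Kelly}. We
treat 1-morphisms, 2-morphisms, and objects in turn, after one
observation.

\begin{lemma}\label{lem-generators}
  Let \(\mC\) be a closed multicategory with a unit object. For the
  canonical interpretation, each map
  \(\sigma:\mC(I;[\Gamma;Y])\to\mC(\Gamma;Y)\) is bijective. In
  particular, every morphism of \(\mC\) is a composite of unary
  morphisms, evaluations, and \(u\).
\end{lemma}

\begin{proof}
  The map \(a\mapsto x_1*(\dots*(x_n*ua)\dots)\) is the bijection
  \eqref{eq-test-0} followed by \(n\) bijections \eqref{eq-test-x}.
\end{proof}

\subsection{Bijectivity on 1-morphisms.}
In view of Proposition~\ref{prop-dictionary}, this is a special case of
the following statement.

\begin{proposition}
  Let \(\mC\) be a closed multicategory with a unit object, and let
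  \((\phi,e,v)\) be an interpretation of \(U\mC\) in any multicategory
  \(\mD\). There is exactly one multifunctor \(F:\mC\to\mD\) with
  \(F_1=\phi\), \(F(\ev)=e\), and \(F(u)=v\).
\end{proposition}

\begin{proof}
  Uniqueness follows from Lemma~\ref{lem-generators}. For existence,
  consider the product multicategory \(\mC\times\mD\). Its objects are
  pairs of objects, and its morphisms are pairs of morphisms of equal
  arity, composed componentwise. We write such pairs in angle brackets.
  The functor \(X\mapsto\langle X,\phi X\rangle\),
  \(f\mapsto\langle f,\phi(f)\rangle\) and the morphisms
  \(\langle\ev,e\rangle\), \(\langle u,v\rangle\) interpret \(U\mC\) in
  \(\mC\times\mD\), since R0--R3 hold in each component.

  The standard morphisms of this interpretation are the pairs
  \(\langle\sigma^\mC(a),\sigma^\mD(a)\rangle\), where \(\sigma^\mC\)
  and \(\sigma^\mD\) belong to the canonical and the given
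  interpretation. Since \(\sigma^\mC\) is bijective by
  Lemma~\ref{lem-generators}, each \(\mS(\Gamma;Y)\) is the graph of a
  function \(F:\mC(\Gamma;Y)\to\mD(\phi\Gamma;\phi Y)\). By
  Proposition~\ref{prop-key} these graphs are closed under composition,
  which means that
  \[
  F\bigl((f_1,\dots,f_n)g\bigr)=(F(f_1),\dots,F(f_n))\,F(g).
  \]
  By the same proposition they contain \(\langle f,\phi(f)\rangle\) for
  unary \(f\), as well as \(\langle\ev,e\rangle\) and
  \(\langle u,v\rangle\). Hence \(F\) preserves identities and takes
  the prescribed values.
\end{proof}

\subsection{Bijectivity on 2-morphisms.}
Injectivity holds because \(U\eta\) has the same components as
\(\eta\). Conversely, let \(\eta:UF\to UG\) be a closed natural
transformation. It commutes with unary morphisms by naturality, and
with \(u\) and the evaluations by Proposition~\ref{prop-2-cells}. Since
\(F\) and \(G\) preserve composition, the morphisms with which \(\eta\)
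commutes are closed under composition. By Lemma~\ref{lem-generators},
\(\eta\) is multinatural.

\subsection{Essential surjectivity.}
Fix a closed category \(\cv\). Let \(\mE\) be the multicategory with
the objects of \(\cv\) in which a morphism \(s:\Gamma\to Y\) is an
ordinary natural transformation
\[
s:[Y,-]\to[\Gamma;-]
\]
between endofunctors of \(\cv\). The composite \((s_1,\dots,s_n)g\) is
the transformation \(g\) followed by the horizontal composite of
\(s_1,\dots,s_n\). The multicategory axioms hold because endofunctors
and natural transformations form a strict monoidal category. We need
only the following two cases. For \(s:\Gamma\to X\) and
\(t:\Delta\to X'\), and for \(g:X\to Y\) and \(h:X,X'\to Y\) in
\(\mE\), the components at an object \(Z\) are
\begin{equation}\label{eq-E}
  (sg)_Z=g_Z\,s_Z,\qquad
  \bigl((s,t)h\bigr)_Z=h_Z\,[1,s_Z]\,t_{[\Gamma;Z]}.
\end{equation}

\begin{lemma}\label{lem-interpretation}
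  The following formulas define an interpretation of \(\cv\) in
  \(\mE\):
  \[
  \phi X=X,\qquad \phi(f)_Z=[f,1_Z],\qquad (e_{X,Y})_Z=L^X_{YZ},\qquad
  v_Z=i_Z^{-1}.
  \]
\end{lemma}

\begin{proof}
  Since \([-,-]\) is a functor, so is \(\phi:\cv\to\mE_1\). The
  families \(e_{X,Y}\) and \(v\) are natural in \(Z\) by N3 and N1. By
  \eqref{eq-E}, the components at \(Z\) of the four required equations
  are as follows, where \(f:X'\to X\) and \(g:Y\to Y'\):
  \begin{alignat*}{2}
    &\text{R0:}&\quad& L^{X'}_{Y'Z}\,[[f,g],1]
    =[g,1]\,L^X_{YZ}\,[1,[f,1]];\\
    &\text{R1:}&& L^X_{XZ}\,[j_X,1]\,i^{-1}_{[X,Z]}=1;\\
    &\text{R2:}&& L^I_{XZ}\,[1,i_Z^{-1}]\,[i_X,1]=1;\\
    &\text{R3:}&& L^X_{WZ}\,L^{[X,Y]}_{[X,W],[X,Z]}\,[L^X_{YW},1]
    =L^Y_{WZ}\,[1,L^X_{YZ}].
  \end{alignat*}
  The first is obtained by applying N4 and then N3 to its right side.
  The other three are the axioms CC2, CC4, and CC3.
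\end{proof}

\begin{lemma}\label{lem-injective}
  For this interpretation, every map \(\sigma_{\Gamma;Y}\) is
  injective.
\end{lemma}

\begin{proof}
  As in the Yoneda lemma, we evaluate at the identity. We claim that,
  for \(a:I\to[\Gamma;Y]\),
  \[
  j_Y\,\sigma_{\Gamma;Y}(a)_Y=\gamma(a)\,i^{-1}_{[\Gamma;Y]}.
  \]
  If \(\Gamma\) is empty, the left side is \(j_Y[a,1]\,i_Y^{-1}\), and
  \(j_Y[a,1]=\gamma(a)\) by N2. For the induction step, put
  \(s=\sigma_{\Gamma;[X,Y]}(a)\), so that
  \(\sigma_{X,\Gamma;Y}(a)=x\star s\). Then \eqref{eq-E} and CC1 give
  \[
  j_Y\,(x\star s)_Y=j_Y\,L^X_{YY}\,s_{[X,Y]}=j_{[X,Y]}\,s_{[X,Y]},
  \]
  and the induction hypothesis applies to the right side. This proves
  the claim. Since \(\gamma\) is injective by CC5, \(\sigma(a)\)
  determines \(a\).
\end{proof}

\begin{proposition}
  The multicategory \(\mS\) of standard morphisms of the interpretation
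  in Lemma~\ref{lem-interpretation} is closed and has a unit object,
  and \(U\mS\) is isomorphic to \(\cv\) in \(\ClCat\).
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop-key}, \(\mS\) is a multicategory and
  \((\phi,e,v)\) is an interpretation of \(\cv\) in \(\mS\). By
  Lemma~\ref{lem-injective}, each
  \(\sigma:\cv(I,[\Gamma;Y])\to\mS(\Gamma;Y)\) is bijective. Under
  these bijections the map
  \[
  \mS(\Gamma;[X,Y])\to\mS(X,\Gamma;Y),\qquad s\mapsto x\star s,
  \]
  becomes the identity of
  \(\cv(I,[\Gamma;[X,Y]])=\cv(I,[X,\Gamma;Y])\). Hence \(\mS\) is
  closed, with evaluations \(e\). Substituting \(\phi(i_Y^{-1})\) for
  \(x\) in R2 shows that \(v\star p:[I,Y]\to Y\) is the isomorphism
  \(\phi(i_Y^{-1})\). Thus \(I\) is a unit object, with \(u=v\).

  With these choices, Proposition~\ref{prop-dictionary} turns
  \((\phi,e,v)\) into the closed functor \((\phi,1,1):\cv\to U\mS\).
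  The functor \(\phi\) is the identity on objects. It is bijective on
  morphisms because \(\phi(f)=\sigma(\gamma(f))\) and both \(\gamma\)
  and \(\sigma\) are bijective. By Remark~\ref{rem-strict},
  \((\phi,1,1)\) is an isomorphism of closed categories.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\end{document}
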